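\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ft}[1]{\widehat{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Finiteness of orthogonal sets of exponentials for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subseteq\RR^d$, $d\ge2$, be a convex body and let the exponentials with frequencies in
$\Lambda$ be orthogonal in $L^2(K)$. For symmetric $K$ with $C^\infty$ boundary of positive curvature,
Iosevich and Rudnev proved that $\Lambda$ is finite or, if $d\equiv1\pmod4$, possibly contained in a line.
We show that strict convexity is not enough for this: in every dimension the conclusion fails for a
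$C^\infty$ body whose curvature vanishes at only two points. For bodies of positive curvature, symmetric
or not, we find the exact threshold of smoothness. It is $(d+3)/2$ derivatives if $d\equiv1\pmod 4$ and
$(d+2)/2$ otherwise. In the plane $\Lambda$ is finite if the curvature has modulus of continuity
$o(1/\log(1/t))$, and can be infinite if the modulus is $O(1/\log(1/t))$.
\end{abstract}

\maketitle

\noindent{\bf AMS Primary Classification:} 42B10, 52A20

\section{Introduction}

\subsection{Exponentials that are orthogonal on a domain}
Let $K\subseteq\RR^d$, $d\ge2$, be a convex body, that is, a compact convex set with nonempty interior.
We write $e(t)=e^{2\pi it}$ and $\ft{\chi_K}(\xi)=\int_Ke(-\xi\cdot x)\,dx$.

\begin{definition}
We say that $\Lambda\subseteq\RR^d$ is an {\em orthogonal set} for $K$ if the functions
$e(\lambda\cdot x)$, $\lambda\in\Lambda$, are pairwise orthogonal in $L^2(K)$. Equivalently,
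\[
\ft{\chi_K}(\lambda-\mu)=0\qquad(\lambda,\mu\in\Lambda,\ \lambda\ne\mu).
\]
\end{definition}

This property is invariant under translations of $\Lambda$. Since $\ft{\chi_K}$ has no zeros near the
origin, an infinite orthogonal set is unbounded.

Fuglede \cite{F74} asked which domains have a {\em complete} orthogonal system of exponentials. For
convex bodies the answer is known. After the results of Kolountzakis \cite{K} on non-symmetric bodies
and of Iosevich, Katz and Tao \cite{IKT} on smooth ones, Lev and Matolcsi \cite{LM} proved that only
the polytopes which tile by translations have such a system.

It is much less clear which convex bodies have an {\em infinite} orthogonal set. The arguments against
completeness rest on density or on tiling, and an infinite orthogonal set may be arbitrarily sparse.

{\em Examples:} The set $\{(n,-n):n\in\ZZ\}$ is orthogonal for the triangle with vertices $(0,0)$,
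$(1,0)$, $(0,1)$. The set $\{(0,0,2n):n\in\ZZ\}$ is orthogonal for the spindle
$\{(y,t)\in\RR^2\times[0,1]:|y|\le\sin\pi t\}$. In both cases the reason is that the function giving
the size of the parallel sections has a constant periodization. This never happens for a strictly
convex body in the plane, whose chord length is strictly concave on its support.

\subsection{Bodies with curved boundary}
Fuglede \cite{F74,F01} showed that all orthogonal sets for the ball are finite. Quantitative results for
the disk and the ball can be found in \cite{IJ,IK,Z,BKKP}. For more general bodies the main result is
that of Iosevich and Rudnev \cite{IR}. They assume that $K$ is centrally symmetric and has a $C^\infty$
boundary with nowhere vanishing Gaussian curvature, and they prove:
\begin{itemize}
\item[(F)] if $d\not\equiv1\pmod4$ then every orthogonal set for $K$ is finite, and if
$d\equiv1\pmod4$ then every infinite orthogonal set for $K$ lies on a line.
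\end{itemize}
They also show that infinite collinear sets do occur when $d\equiv1\pmod4$.

This leaves open what (F) really depends on. Does every strictly convex body in the plane have only
finite orthogonal sets? If not, is it enough that the curvature is positive, and how smooth must the
boundary then be? We answer these questions here. As far as we know, no strictly convex planar body with
an infinite orthogonal set was known before.

\begin{theorem}\label{th:flat}
For every $d\ge2$ there is a centrally symmetric, strictly convex body in $\RR^d$ with $C^\infty$
boundary, whose Gaussian curvature is positive except at two antipodal points, and which has an
infinite orthogonal set with no three points on a line.
\end{theorem}

For bodies of positive curvature the critical number of derivatives turns out to be
\[
s_d=\begin{cases}(d+3)/2&\text{if } d\equiv1\pmod4,\\ (d+2)/2&\text{otherwise.}\end{cases}
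\]
Write $s_d=k+\theta$, with $k$ an integer and $\theta\in\{0,\frac12\}$. Given a modulus of continuity
$\omega$ (increasing and subadditive), we say that $\partial K$ is of class $C^{k,\omega}$ if it is
locally the graph of a function whose derivatives of order $k$ have modulus of continuity $O(\omega)$.

\begin{theorem}\label{th:finite}
Let $K\subseteq\RR^d$ be a convex body, not necessarily symmetric, whose boundary is of class
$C^{k,\omega}$ and has positive Gaussian curvature. Assume that, as $t\to0$,
\begin{equation}\label{modulus}
\omega(t)=o\Big(\frac1{\log(1/t)}\Big)\ \text{ if } d=2,\qquad\quad
\omega(t)=o(t^\theta)\ \text{ if } d\ge3.
\end{equation}
Then {\rm(F)} holds.
\end{theorem}

Thus (F) holds in the H\"older class $C^s$ for all $s>s_d$, and in $C^{s_d}$ itself when $s_d$ is an
integer larger than $2$. It fails for all $s<s_d$, and in the plane it fails in $C^2$.

\begin{theorem}\label{th:sharp}
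For every $d\ge2$ there is a centrally symmetric convex body $K\subseteq\RR^d$ of positive Gaussian
curvature, as close to the unit ball in $C^2$ as we please, which has an infinite orthogonal set with no
three points on a line, and such that
\begin{itemize}
\item[(a)] if $d=2$ then $\partial K$ is of class $C^{2,\omega}$ with $\omega(t)=O(1/\log(1/t))$;
\item[(b)] if $d\ge3$ then $\partial K$ is of class $C^s$ for every $s<s_d$.
\end{itemize}
\end{theorem}

The only class $C^s$, $s\ge2$, which these two theorems do not decide is $C^{s_d}$ for
$d\equiv3\pmod4$, where Theorem \ref{th:finite} needs $o(t^{1/2})$ rather than $O(t^{1/2})$.

The proof of Theorem \ref{th:finite}, like that in \cite{IR}, descends from Erd\H os's hyperbola argument
for integer distances \cite{E}. A frequency of size $R$ is forced to lie close to a fixed line, while
the phase shift in the zeros of $\ft{\chi_K}$ keeps it at distance at least of order $R^{1/2}$ from that
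line. This comparison was used for the disk by Iosevich and Kolountzakis \cite{IK}. To carry it out at
critical smoothness we compare nearby frequencies directly, without locating the zeros precisely.
The examples are built one frequency at a time, by adding to the boundary a ripple that resonates with
the new frequency. The planar condition in \eqref{modulus} is that of the Dini--Lipschitz test, and the
resonance is of the kind used in the classical examples of divergent Fourier series
\cite[Chapters II and VIII]{Zy}.

Theorems \ref{th:finite}, \ref{th:sharp} and \ref{th:flat} are proved, in this order, in the next three
sections. Throughout, $\xi=(\xi',\xi_d)\in\RR^{d-1}\times\RR$.

\section{Proof of the finiteness theorem}

Put $m=2$ if $d\equiv1\pmod4$ and $m=1$ otherwise, so that
\[
s_d=\frac{d+1+m}2,\qquad m\le k-1.
\]
We may assume that $\omega(t)\ge t$. We need a version of the method of stationary phase which uses no
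more derivatives than we have. We begin away from the stationary point.

\begin{lemma}\label{lm:far}
Let $S$ be a compact subset of a bounded open set $U\subseteq\RR^{d-1}$, and let $\Omega$ be an
increasing function with $\Omega(t)\ge t$. Suppose that $a$ is supported in $S$ and that $\phi$ is real
with $|\nabla\phi|\ge1/M$ on $U$. Suppose also that the derivatives of $a$ and of $\nabla\phi$ of order
at most $k-1$ are bounded by $M$ and have modulus of continuity at most $M\Omega$. Then
\[
\Big|\int a\,e(T\phi)\,dy\Big|\le C\,T^{1-k}\,\Omega(1/T)\qquad(T\ge1),
\]
where $C$ depends only on $S,U,k,M$.
\end{lemma}

\begin{proof}
An integration by parts replaces $a$ by
$-(2\pi iT)^{-1}\operatorname{div}(a\nabla\phi/|\nabla\phi|^2)$. After $k-1$ of them the integral
becomes $T^{1-k}\int b\,e(T\phi)$, where $b$ is bounded, is supported in $S$, and has modulus of
continuity $O(\Omega)$. Let $\tilde b$ be a mollification of $b$ at scale $c/T$, with $c\le1$ so small
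that $\tilde b$ is supported in $U$. Then
\[
|b-\tilde b|\le C\Omega(1/T),\qquad|\tilde b|+|\nabla\tilde b|\le CT\Omega(1/T).
\]
Estimate the contribution of $b-\tilde b$ trivially, and integrate by parts once more in that of
$\tilde b$.
\end{proof}

Fix a smooth radial function $\eta$ on $\RR^{d-1}$, equal to $1$ for $|y|\le1$ and to $0$ for
$|y|\ge2$. For a polynomial $P$ and a positive definite matrix $H$ consider the Fresnel integral
\[
G_H(P)=\lim_{A\to\infty}\int P(y)\,\eta(y/A)\,e\big(\tfrac12\,y\cdot Hy\big)\,dy.
\]
The limit is locally uniform in $H$ and in the coefficients of $P$. It vanishes for linear forms, and
\begin{equation}\label{fresnel}
G_H(1)=\frac{e((d-1)/8)}{\sqrt{\det H}},\qquad
G_H(y\cdot By)=\frac{i}{2\pi}\operatorname{tr}(BH^{-1})\,G_H(1).
\end{equation}

\begin{lemma}\label{lm:near}
Let $\nu$ be an integer with $0\le\nu\le m$, and let $0<\delta\le\frac12$, $c>0$. Suppose that
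$\varphi\in C^{k,\omega}$ on $\{|y|<8\delta\}$, with $\varphi(0)=0$, $\nabla\varphi(0)=0$ and
$D^2\varphi\ge cI$. Suppose that $a\in C^{k-1,\omega}$ is supported in $\{|y|\le\delta\}$ and that its
derivatives of order less than $\nu$ vanish at $0$. Let $H=D^2\varphi(0)$ and let $P$ be the Taylor
polynomial of $a$ at $0$ of degree $\nu$. If \eqref{modulus} holds then
\[
\int a\,e(R\varphi)\,dy=R^{-(d-1+\nu)/2}\big(G_H(P)+o(1)\big)\qquad(R\to\infty),
\]
uniformly for $\varphi$ and $a$ in bounded subsets of $C^{k,\omega}$ and $C^{k-1,\omega}$.
\end{lemma}

\begin{proof}
Fix $A\ge1$, put $\beta(y)=\eta(y)-\eta(2y)$, and split the integral using
\[
1=\eta(R^{1/2}y/A)+\sum_r\beta(y/r),\qquad r=2^jAR^{-1/2},\quad j\ge1.
\]
Only the terms with $r\le2\delta$ matter. By Taylor's theorem the first piece, multiplied by
$R^{(d-1+\nu)/2}$, is
\[
\int R^{\nu/2}a(R^{-1/2}y)\,\eta(y/A)\,e\big(R\varphi(R^{-1/2}y)\big)\,dy
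=\int P(y)\,\eta(y/A)\,e\big(\tfrac12\,y\cdot Hy\big)\,dy+o(1).
\]
With $T=Rr^2\ge4A^2$, the piece corresponding to $r$ is
\[
I_r=r^{d-1+\nu}\int\big[r^{-\nu}a(ry)\beta(y)\big]\,e\big(T\,r^{-2}\varphi(ry)\big)\,dy.
\]
The derivatives of order $k-1$ of $r^{-\nu}a(ry)$ have modulus of continuity
$O(r^{k-1-\nu}\omega(rt))$, and those of order $k$ of $r^{-2}\varphi(ry)$ have modulus
$O(r^{k-2}\omega(rt))$. These and all the lower derivatives are bounded on $\{|y|<4\}$. Hence Lemma
\ref{lm:far} applies on $U=\{\frac14<|y|<4\}$, uniformly in $r$, with
$\Omega(t)=t+r^{k-1-m}\omega(rt)$. Since $(d-1+\nu)/2+1-k\le\theta$, it gives
\[
R^{(d-1+\nu)/2}|I_r|\le C\,T^{\theta}\big(T^{-1}+r^{k-1-m}\omega(r/T)\big).
\]
Let $\varepsilon(R)=\sup\{t^{-\theta}\omega(t):0<t\le R^{-1/2}\}$. As $r/T=1/(Rr)\le R^{-1/2}$ and
$k-1-m+\theta=(d-1-m)/2$, we obtain
\[
R^{(d-1+\nu)/2}\sum_r|I_r|\le\frac CA+C\varepsilon(R)\sum_rr^{(d-1-m)/2}.
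\]
The last sum is $O(\log R)$ if $d=2$ and $O(1)$ if $d\ge3$. In both cases the last term tends to $0$ by
\eqref{modulus}. Now let $R\to\infty$ and then $A\to\infty$.
\end{proof}

Suppose from now on that $\Lambda$ is an infinite orthogonal set for $K$. We have to show that
$d\equiv1\pmod4$ and that $\Lambda$ lies on a line. After a translation of $\Lambda$ and a rotation of
the coordinates we may assume that $0\in\Lambda$ and that $\Lambda$ contains a sequence
\[
\lambda_n=R_n(v_n,1),\qquad R_n\to\infty,\quad v_n\to0.
\]

For small $v\in\RR^{d-1}$ let $p_+(v)$ and $p_-(v)$ be the points of $K$ at which $x\cdot(v,1)$ is
largest and smallest. Near $p_\pm(0)$ the boundary is a graph $x_d=f_\pm(y)$, and $p_\pm(v)$ lies over
the solution $y_\pm(v)$ of $\nabla f_\pm(y)=-v$. The matrices
\[
H_\pm=\mp D^2f_\pm(y_\pm(0)),\qquad Q=H_+^{-1}+H_-^{-1}
\]
are positive definite. By the inverse function theorem the chord $z(v)=p_+(v)-p_-(v)$ satisfies
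\begin{equation}\label{chord}
z(v)-z(0)=\big(Qv+o(|v|),\ O(|v|^2)\big).
\end{equation}

\begin{lemma}\label{lm:span}
Let $\epsilon_n>0$. If $\mu\cdot(z(v_n)-z(0))=O(\epsilon_n)$ for each fixed $\mu\in\Lambda$, then
$v_n=O(\epsilon_n)$. The same is true with $o$ in place of $O$.
\end{lemma}

\begin{proof}
Let $V$ be the linear span of $\Lambda$. Using a basis of $V$ contained in $\Lambda$ we see that the
orthogonal projection of $z(v_n)-z(0)$ on $V$ is $O(\epsilon_n)$. The space $V$ contains $(v_n,1)$,
hence the limit $(0,1)$, hence $(v_n,0)$. By \eqref{chord}, for large $n$,
\[
c|v_n|^2\le(v_n,0)\cdot(z(v_n)-z(0))=O(\epsilon_n)\,|v_n|.
\]
The proof with $o$ is the same.
\end{proof}

Fix $\mu\in\Lambda$, let $n$ be large, and write $R=R_n$, $v=v_n$. Error terms may depend on $\mu$. By
orthogonality and the divergence theorem,
\[
\int_{\partial K}e\big((\mu-\lambda_n)\cdot x\big)\,N_d(x)\,d\sigma(x)=0,
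\]
where $N_d$ is the last coordinate of the outer unit normal. On the graph of $f_\pm$ we have
$N_d\,d\sigma=\pm dy$. Take smooth functions $\chi_\pm$ with small supports, equal to $1$ near
$y_\pm(0)$, and set
\[
I_\pm(\mu)=\int\chi_\pm(y)\,e\big((\mu-\lambda_n)\cdot(y,f_\pm(y))\big)\,dy.
\]
On the rest of $\partial K$ the tangential gradient of $x\cdot(v,1)$ is bounded below, and in local
graph coordinates $N_d\,d\sigma$ has a $C^{k-1,\omega}$ density. A partition of unity and Lemma
\ref{lm:far} therefore give
\begin{equation}\label{cancel}
I_+(\mu)-I_-(\mu)=O\big(R^{1-k}\omega(1/R)\big)=o\big(R^{-(d-1+m)/2}\big).
\end{equation}

Substituting $y=y_+(v)+t$ we find
\begin{equation}\label{centered}
I_+(\mu)=e\big((\mu-\lambda_n)\cdot p_+(v)\big)\int\chi(t)\,g(t)\,e(R\varphi(t))\,dt,
\end{equation}
where $\chi(t)=\chi_+(y_+(v)+t)$ and
\[
\varphi(t)=f_+(y_+(v))-f_+(y_+(v)+t)-v\cdot t,\qquad
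g(t)=e\big(q\cdot t-\mu_d\varphi(t)\big),\qquad q=\mu'-\mu_dv.
\]
The functions $\varphi$ satisfy the assumptions of Lemma \ref{lm:near} uniformly in $n$, and
$H=D^2\varphi(0)\to H_+$. For $I_-$ there is an identical formula with a concave phase, to which we
apply the complex conjugate of the lemma. Taking first $a=\chi$, $\nu=0$, and then $a=\chi(g-1)$,
$\nu=1$, we get
\begin{align}
I_\pm(0)&=R^{-(d-1)/2}(\det H_\pm)^{-1/2}\,
 e\Big(-\lambda_n\cdot p_\pm(v)\pm\frac{d-1}8\Big)\,(1+o(1)),\label{leading}\\
I_\pm(\mu)&=e(\mu\cdot p_\pm(v))\,I_\pm(0)\,\big(1+o(R^{-1/2})\big).\label{first}
\end{align}
Thus \eqref{cancel} says that
\begin{equation}\label{ratio}
I_+(\mu)/I_-(\mu)=1+o(R^{-m/2}).
\end{equation}
For $\mu=0$ this and \eqref{leading} give
\begin{equation}\label{shift}
e(\lambda_n\cdot z(v_n))\to e((d-1)/4).
\end{equation}
Dividing \eqref{ratio} by its case $\mu=0$ and using \eqref{first}, we find that
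$e(\mu\cdot z(v_n))=1+o(R_n^{-1/2})$. It follows that for every $\mu\in\Lambda$
\begin{equation}\label{integer}
\mu\cdot z(0)\in\ZZ,\qquad\mu\cdot(z(v_n)-z(0))=o(R_n^{-1/2}).
\end{equation}
By Lemma \ref{lm:span} we have $v_n=o(R_n^{-1/2})$, and then by \eqref{chord}
\[
\lambda_n\cdot(z(v_n)-z(0))=O(R_n|v_n|^2)\to0.
\]
But $\lambda_n\cdot z(0)$ is an integer, by \eqref{integer}. So $e(\lambda_n\cdot z(v_n))\to1$, and
\eqref{shift} shows that $d\equiv1\pmod4$.

We now have $m=2$ and $k\ge4$, and we can take \eqref{first} one term further. In \eqref{centered} write
\[
g=1+2\pi i\,(H^{-1}q)\cdot\nabla\varphi+g_1.
\]
After an integration by parts the middle term contributes
$-R^{-1}\int(H^{-1}q)\cdot\nabla\chi\;e(R\varphi)\,dt$ to the integral. This is $o(R^{-(d+1)/2})$ by
Lemma \ref{lm:near} with $\nu=0$. The function $g_1\in C^{k-1,\omega}$ vanishes at $0$ along with its
gradient, and its Taylor polynomial of degree $2$ has real part $-2\pi^2(q\cdot t)^2$. Lemma
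\ref{lm:near} with $\nu=2$ and \eqref{fresnel}, together with the same computation for $I_-$, give
\[
I_\pm(\mu)=e(\mu\cdot p_\pm(v))\,I_\pm(0)
\Big(1+\frac{\rho_\pm\mp\pi i\,\mu'\cdot H_\pm^{-1}\mu'}{R}+o(R^{-1})\Big),
\]
where the numbers $\rho_\pm$ are real and bounded. Divide \eqref{ratio} again by its case $\mu=0$ and
compare arguments. The result is
\begin{equation}\label{second}
\mu\cdot(z(v_n)-z(0))=\frac{\mu'\cdot Q\mu'}{2R_n}+o(R_n^{-1})\qquad(\mu\in\Lambda).
\end{equation}
By Lemma \ref{lm:span} the vectors $\lambda_n'=R_nv_n$ are bounded, so we may assume that they converge
to some $b\in\RR^{d-1}$. Multiplying \eqref{second} by $R_n$ and using \eqref{chord} we obtain
\[
\mu'\cdot Qb=\tfrac12\,\mu'\cdot Q\mu'\qquad(\mu\in\Lambda).
\]
Take $\mu=\lambda_n$ here and let $n\to\infty$. This gives $b\cdot Qb=0$, so $b=0$. The same identity
now shows that $\mu'=0$ for all $\mu\in\Lambda$, and Theorem \ref{th:finite} is proved.

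\section{Proof that the threshold is sharp}\label{sec:sharp}

All our examples are of the form
\[
K_f=\{(y,t)\in\RR^{d-1}\times\RR:\ |y|\le1,\ -f(-y)\le t\le f(y)\},
\]
where $f$ is concave, $f(0)=1$, and $f$ agrees with $f_0(y)=\sqrt{1-|y|^2}$ for $|y|\ge\frac34$. Such a
body is convex and symmetric about the origin, and near its equator it coincides with the unit ball.
Integrating first in $t$ we find that its Fourier transform is
\begin{equation}\label{transform}
F_f(\xi)=\frac1{\pi\xi_d}\int_{|y|<1}\sin2\pi\big(\xi'\cdot y+\xi_df(y)\big)\,dy\qquad(\xi_d\ne0).
\end{equation}
We use this formula to define $F_f$ for any continuous real $f$. By Taylor's theorem,
\begin{equation}\label{variation}
F_{f+\psi}(\xi)=F_f(\xi)+2\int\psi(y)\cos2\pi\big(\xi'\cdot y+\xi_df(y)\big)\,dy
+O\Big(|\xi_d|\int\psi^2\Big),
\end{equation}
with an absolute constant. Equations will be solved by the following form of Brouwer's theorem.
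\begin{itemize}
\item[(B)] A continuous map $L:[-1,1]^N\to\RR^N$ with $\|L(a)-a\|_\infty\le1$ for all $a$ has a zero.
\end{itemize}
(A zero of $L$ is a fixed point of $a\mapsto a-L(a)$.)

Call a finite set $\Lambda\subseteq\RR^{d-1}\times\ZZ$ {\em admissible} if the projections $\mu'$ of its
points are distinct, the coordinates $\mu_d$ are distinct, and no three points are collinear. Let
$\Xi$ be the set of all $\xi\in\Lambda-\Lambda$ with $\xi_d>0$. Since $F_f$ is even, $\Lambda$ is
orthogonal for $K_f$ exactly when $F_f=0$ on $\Xi$. We shall enlarge $\Lambda$ by points
\[
\lambda=(\tau,R),\qquad R\in\ZZ,\quad R\to+\infty,\quad|\tau|=o(R),\quad
\tau\notin\{\mu':\mu\in\Lambda\}.
\]
No line through two points of $\Lambda$ is parallel to the last axis, so $\Lambda\cup\{\lambda\}$ is
admissible for large $R$.

Fix pairwise disjoint open balls $U_1,U_2,\ldots$ in $\{\frac12<|y|<\frac34\}$, and put
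$x(y)=(y,f_0(y))$. Each step of the construction will use a new ball $U$ from this list.

\begin{lemma}\label{lm:independent}
The functions $y\mapsto e(\xi\cdot x(y))$, $\xi\in\RR^d$, are linearly independent on $U$.
\end{lemma}

\begin{proof}
Suppose that a finite sum $\sum c_je(\xi_j\cdot x)$, with distinct $\xi_j$ and nonzero $c_j$, vanishes
on an open subset of the unit sphere. By analyticity it vanishes on the whole sphere. Choose a
two-dimensional subspace on which the $\xi_j$ have distinct projections $w_j$, and identify it with
$\mathbb C$. Then
\[
\sum_jc_j\exp\big(\pi i(\overline{w_j}\zeta+w_j/\zeta)\big)=0
\]
for $|\zeta|=1$, and hence for all $\zeta\ne0$. Let $\zeta\to\infty$ along a ray on which the numbers
$\Re(i\overline{w_j}\zeta)$ are distinct. One term then dominates the others, a contradiction.
\end{proof}

Consequently there are real functions $b_\xi$, $\xi\in\Xi$, and complex functions $c_\mu$,
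$\mu\in\Lambda$, all in $C_c^\infty(U)$, such that
\begin{equation}\label{dual}
2\int b_\xi\cos\big(2\pi\zeta\cdot x(y)\big)\,dy=\delta_{\xi\zeta}\quad(\zeta\in\Xi),\qquad
\int c_\mu\,e(-\nu\cdot x(y))\,dy=\delta_{\mu\nu}\quad(\nu\in\Lambda).
\end{equation}
With them we can turn approximate orthogonality into exact orthogonality.

\begin{lemma}\label{lm:correct}
Given $U$ and an admissible set $\Lambda$, there are positive constants $R_0$, $c$ and $C_s$, $s\ge0$,
with the following property. Let $\lambda=(\tau,R)$ with $R\ge R_0$ and $|\tau|\le R/4$, and let
$0<\epsilon\le c/R$. Suppose that $f=f_0$ on $U$ and that $|F_f|\le\epsilon$ on
$\Xi^*=\Xi\cup(\lambda-\Lambda)$. Then there is a real $\psi\in C_c^\infty(U)$ such that
\[
F_{f+\psi}=0\ \text{ on }\Xi^*,\qquad\|\psi\|_{C^s}\le C_s\,\epsilon R^s\quad(s\ge0).
\]
\end{lemma}

\begin{proof}
For $\mu\in\Lambda$ put $b_{\lambda-\mu}(y)=\Re\big(c_\mu(y)\,e(-\lambda\cdot x(y))\big)$. On $U$ we
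have $|\nabla f_0|\ge\frac12$, so the gradient of $\lambda\cdot x(y)$ has length at least $R/4$. Hence
the integral of a fixed function in $C_c^\infty(U)$ against $e(\pm\lambda\cdot x(y))$ or
$e(\pm2\lambda\cdot x(y))$ is $O(1/R)$. Together with \eqref{dual} this gives
\[
2\int b_\xi\cos\big(2\pi\zeta\cdot x(y)\big)\,dy=\delta_{\xi\zeta}+O(1/R)\qquad(\xi,\zeta\in\Xi^*).
\]
For $a\in[-1,1]^{\Xi^*}$ let $\psi_a=2\epsilon\sum_\xi a_\xi b_\xi$. Then
$\|\psi_a\|_{C^s}\le C_s\epsilon R^s$, and by \eqref{variation}
\[
\Big|\frac{F_{f+\psi_a}(\zeta)}{2\epsilon}-a_\zeta\Big|\le\frac12+O(1/R)+O(R\epsilon)\le1
\qquad(\zeta\in\Xi^*)
\]
if $R_0$ is large and $c$ is small. Apply (B).
\end{proof}

We can now describe the inductive step for Theorem \ref{th:sharp}. We are given a function $f$ with
\[
f-f_0\in C_c^\infty(\{0<|y|<\tfrac34\}),\qquad D^2f<-\tfrac12I,
\]
which agrees with $f_0$ on all the balls not yet used, and an admissible set $\Lambda$ that is
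orthogonal for $K_f$. At the start $f=f_0$ and $\Lambda=\{0\}$. Implied constants may depend on $f$,
$\Lambda$ and the new ball $U$.

If $d\equiv1\pmod4$ let $\tau$ be any fixed vector different from all the $\mu'$. Otherwise let $\tau$
be the positive multiple of $(1,0,\ldots,0)$ for which
\[
|\lambda|=R+\frac{d-1}8,\qquad\text{so that}\qquad|\tau|^2=\frac{d-1}4R+O(1).
\]
For the ball we have the classical formula \cite[Chapter VIII]{S}
\[
F_{f_0}(\xi)=|\xi|^{-d/2}J_{d/2}(2\pi|\xi|)
=\frac1\pi|\xi|^{-(d+1)/2}\Big(\sin2\pi\Big(|\xi|-\frac{d-1}8\Big)+O(|\xi|^{-1})\Big).
\]
The gradients of $f$ and $f_0$ vanish only at $0$, which is outside the support of $f-f_0$. Inserting a
cutoff in \eqref{transform} and integrating by parts, we get
$F_f(\lambda-\mu)-F_{f_0}(\lambda-\mu)=O(R^{-N})$ for every $N$. Moreover
\[
|\lambda-\mu|=|\lambda|-\mu_d-\frac{\mu'\cdot\tau}R+O(1/R),
\]
and $R$ and $\mu_d$ are integers. If $d\equiv1\pmod4$ then $|\lambda|=R+O(1/R)$ and
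$(d-1)/8\in\frac12\ZZ$, so the sine is $O(1/R)$ at $\xi=\lambda-\mu$. Otherwise the sine is
$-2\pi\mu'\cdot\tau/R+O(1/R)$. In all cases
\begin{equation}\label{error}
F_f(\lambda-\mu)=O(R^{-s_d})\qquad(\mu\in\Lambda),
\end{equation}
and for $d=2$, more precisely,
\begin{equation}\label{error2}
F_f(\lambda-\mu)=-\mu_1R^{-2}+O(R^{-5/2}).
\end{equation}

Suppose first that $d\ge3$, so that $s_d>2$. By \eqref{error} and Lemma \ref{lm:correct} we can make
$\Lambda\cup\{\lambda\}$ orthogonal by a change of $f$ on $U$ whose $C^s$ norm is $O(R^{s-s_d})$. Fix a
small $\delta>0$ and a sequence $2<\sigma_n\uparrow s_d$. At the $n$-th step take $R$ so large that the
change has $C^2$ and $C^{\sigma_n}$ norms at most $2^{-n}\delta$. Since $D^2f_0\le-I$, the inductive
assumptions persist. The functions converge in every $C^s$, $s<s_d$, to a limit $f$ with
$\|f-f_0\|_{C^2}\le\delta$. Each equation $F_f(\lambda-\mu)=0$ holds from some step on, and so it holds
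in the limit. This proves Theorem \ref{th:sharp} for $d\ge3$.

If $d=2$ the error \eqref{error2} is just too large to be removed by a correction on $U$ which is small
in $C^2$. We first cancel its main term by a ripple near $y=0$, spread over about $\log R$ dyadic
scales. Fix a real $B_0\in C_c^\infty(\frac18,\frac14)$ with $\int B_0=1/(2\pi)$. For $0<y<1$ put
\[
B(y)=\frac1{\log R}\,B_0\Big(\frac{\log(1/y)}{\log R}\Big),\qquad
\Phi(y)=\lambda\cdot x(y),\qquad
\rho(y)=\frac{B(y)}{R^2y^2}\,\sin2\pi\Phi(y),
\]
and let $\rho=0$ elsewhere. The support of $\rho$ lies in $[R^{-1/4},R^{-1/8}]$. For large $R$ we have
$f=f_0$ on this interval, and there
\[
|\Phi'|\asymp Ry\ge1/y,\qquad|\Phi''|+|\Phi'''|=O(R),\qquad B^{(j)}(y)=O(y^{-j}/\log R).
\]
It follows that, with an absolute constant $C$,
\begin{equation}\label{ripple}
\|\rho\|_{C^2}\le\frac C{\log R},\qquad\|\rho'''\|_\infty\le\frac{CR}{\log R},\qquad
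R\int\rho^2\le CR^{-9/4}.
\end{equation}
For any fixed smooth function $h$ and $j=\pm1,\pm2$, an integration by parts gives
\begin{equation}\label{osc}
\int\frac{B(y)}{y^2}\,h(y)\,e(j\Phi(y))\,dy=O\Big(\int_{R^{-1/4}}^1\frac{dy}{Ry^4}\Big)=O(R^{-1/4}).
\end{equation}
By \eqref{variation}, \eqref{ripple} and \eqref{osc} we have $F_{f+\rho}=O(R^{-9/4})$ on $\Xi$. At the
new differences we use
\[
2\sin(2\pi\Phi)\cos2\pi(\Phi-\mu\cdot x)=\sin(2\pi\mu\cdot x)+\sin2\pi(2\Phi-\mu\cdot x).
\]
The second term is covered by \eqref{osc}. Because $\mu_2$ is an integer, the first equals
$2\pi\mu_1y+O(y^2)$. Since $\int B(y)\,dy/y=1/(2\pi)$, we obtain
\[
F_{f+\rho}(\lambda-\mu)=F_f(\lambda-\mu)+\mu_1R^{-2}+O(R^{-17/8})=O(R^{-17/8}),
\]
by \eqref{error2}. Now Lemma \ref{lm:correct}, applied to $f+\rho$, gives $\psi\in C_c^\infty(U)$ with
$\|\psi\|_{C^{2+1/16}}=O(R^{-1/16})$ such that $\Lambda\cup\{\lambda\}$ is orthogonal for
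$K_{f+\rho+\psi}$.

At the $n$-th step take $R$ so large that
$\|\rho\|_{C^2}+\|\psi\|_{C^{2+1/16}}\le2^{-n}\delta$ and that the support of $\rho$ is disjoint from
those of the earlier ripples. As before we obtain a limit $f$ with $\|f-f_0\|_{C^2}\le\delta$, and an
infinite orthogonal set for $K_f$ with no three points on a line.

It remains to check the modulus of continuity of $f''$. The sum of the corrections $\psi$ belongs to
$C^{2+1/16}$. By \eqref{ripple} each ripple satisfies
\[
|\rho''(y+t)-\rho''(y)|\le\frac{2C\min(1,Rt)}{\log R}\le\frac{2C}{\log(1/t)}\qquad(0<t<1),
\]
and for given $y$ and $t$ the left side is nonzero for at most two of the ripples. This completes the
proof of Theorem \ref{th:sharp}.

\section{Proof that two flat points suffice}

We keep the notation of Section \ref{sec:sharp}. This time the approximating bodies have two small flat
faces, which shrink to points in the limit. At each step we bend the faces by a profile of height
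$O(1/R)$. The profile is chosen before $R$, so the change is small in $C^\infty$.

\begin{lemma}\label{lm:profile}
Let $\ell>0$ and let $E\subseteq\RR^{d-1}$ be finite. There are $\epsilon>0$, $0<\ell'\le\ell/2$,
$\tau\notin E$ and real smooth functions $\Phi$ and $\psi_\alpha$, $\alpha\in E$, on $\RR^{d-1}$ with the
following property. For every $a\in[-1,1]^E$ the function $\Phi_a=\Phi+\sum a_\alpha\psi_\alpha$
vanishes for $|y|\le\ell'$, has positive definite Hessian for $|y|>\ell'$, and satisfies
\begin{equation}\label{profile}
\Big|\int_{|y|<\ell}\sin2\pi\big(\Phi_a(y)+(\beta-\tau)\cdot y\big)\,dy-\epsilon a_\beta\Big|
\le\frac\epsilon2\qquad(\beta\in E).
\end{equation}
\end{lemma}

\begin{proof}
We first work with a profile that has a vertex. There are three parameters $\gamma$, $M$, $S$, which
will be chosen in this order. Let $\Theta$ be smooth on $[0,\infty)$, with $\Theta''\ge2$,
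$\Theta(t)=t+t^2$ for $t\le\ell/2$, and $\Theta'(t)\ge M$ for $t\ge3\ell/4$. If $d\ge3$ fix any
$\tau\notin E$ and put
\[
\Psi(y)=S\Theta(|y|)-\tau\cdot y.
\]
If $d=2$ define $y_0>0$ by $S\Theta(y_0)=\frac14$, and put
\[
\Psi(y)=S\Theta(|y-y_0|)-\tfrac14,\qquad\tau=-\Psi'(0).
\]
Here $y_0\le1/(4S)$ and $\tau\ge S$, so $\tau\notin E$ for large $S$. In both cases $\Psi(0)=0$.

We claim that $J(\beta)=\int_{|y|<\ell}e(\Psi(y)+\beta\cdot y)\,dy$ satisfies
\begin{equation}\label{vertex}
|\Im J(\beta)|\le\frac C{MS}+O_M(S^{-2})\qquad(\beta\in E),
\end{equation}
with $C$ independent of $M$. Use polar coordinates about the vertex and integrate by parts in the radial
variable $t$. The terms from $|y|=\ell$ are at most $C/(MS)$. The remaining integral is $O_M(S^{-2})$,
by a second integration by parts. If $d\ge3$ there is no term from $t=0$, because of the factor
$t^{d-2}$. If $d=2$ the two rays together contribute
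\[
-\frac{2\,e(-\frac14+\beta y_0)}{2\pi iS}=\frac{e(\beta y_0)}{\pi S}
\]
at $t=0$, and the imaginary part of this is $O(S^{-2})$. This proves \eqref{vertex}.

Let $W$ be an open ball in $\{\ell/4<|y|<\ell/3\}$. Choose $c_\alpha\in C_c^\infty(W)$ with
$\int c_\alpha\,e(\beta\cdot y)\,dy=\delta_{\alpha\beta}$ for $\alpha,\beta\in E$, and put
\[
\epsilon=\frac\gamma S,\qquad\psi_\alpha=\frac\epsilon\pi\,\Re\big(c_\alpha\,e(-\Psi)\big).
\]
For large $S$ the restriction of $\Psi$ to $W$ does not depend on $M$, and on $W$ we have
\[
|\nabla\Psi|\ge S/2,\qquad D^2\Psi\ge2SI,\qquad\|D^2\psi_\alpha\|\le C\gamma S.
\]
Fix $\gamma$ so small that $\sum_\alpha\|D^2\psi_\alpha\|\le S$. As in the proof of Lemma
\ref{lm:correct},
\[
2\pi\int\psi_\alpha\cos2\pi(\Psi+\beta\cdot y)\,dy=\epsilon\,\delta_{\alpha\beta}+O(\epsilon/S).
\]
Therefore, by Taylor's theorem,
\[
\int_{|y|<\ell}\sin2\pi\Big(\Psi+\sum_\alpha a_\alpha\psi_\alpha+\beta\cdot y\Big)\,dy
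=\epsilon a_\beta+\Im J(\beta)+O(S^{-2}).
\]
By \eqref{vertex} we can fix first $M$ and then $S$ so large that this is within $\epsilon/4$ of
$\epsilon a_\beta$ for all $a$ and $\beta$.

Finally we replace the convex function $\Psi(y)+\tau\cdot y$ by a smooth function $\Phi$. If $d=2$, this
function vanishes at $0$ along with its derivative, and its second derivative is a positive measure with
one atom, at $y_0$. Spread the atom smoothly over a short interval, and cut off the resulting density
near $0$ so that it vanishes exactly on a short interval $[-\ell',\ell']$. Define $\Phi$ by integrating
twice from $0$. If $d\ge3$, do the same, symmetrically, to the even function $S\Theta(|t|)$, and let
$\Phi$ be the corresponding radial function.

In both cases $\Phi=0$ for $|y|\le\ell'$ and $D^2\Phi>0$ for $|y|>\ell'$. If the intervals are short
enough then $D^2\Phi\ge\frac32SI$ on $W$, and $|\Phi(y)-\tau\cdot y-\Psi(y)|$ is as small as we wish on
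$\{|y|\le\ell\}$. So $D^2\Phi_a>0$ for $|y|>\ell'$, and \eqref{profile} holds.
\end{proof}

Say that $f$ has a {\em face of radius} $\ell$, where $0<\ell\le\frac18$, if $f$ is smooth for $|y|<1$
and
\[
f=1\ \text{ for }|y|\le\ell,\qquad D^2f<0\ \text{ for }\ell<|y|<1,\qquad
f=f_0\ \text{ for }|y|\ge\tfrac34.
\]
We start with $\Lambda=\{0\}$ and a radial $f$ which has a face of radius $\frac18$ and equals $f_0$ for
$|y|\ge\frac12$. Such an $f$ exists, since the tangent to $\sqrt{1-t^2}$ at $t=\frac12$ reaches height
$1$ at $t=2-\sqrt3\in(\frac18,\frac12)$.

Suppose that $f$ has a face of radius $\ell$, that $f=f_0$ on the balls not yet used, and that $\Lambda$
is admissible and orthogonal for $K_f$. Apply Lemma \ref{lm:profile} with $E=\{\mu':\mu\in\Lambda\}$, and
let $\lambda=(\tau,R)$. Take the functions $b_\xi$, $\xi\in\Xi$, of \eqref{dual} on a new ball $U$, and a
smooth function $\chi$ supported in $\{|y|<\frac12\}$ and equal to $1$ for $|y|\le2\ell$. For
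$a\in[-1,1]^E$ and $u\in[-1,1]^\Xi$ put
\[
g=f+\frac hR,\qquad h=-\chi\Phi_a+A\sum_{\xi\in\Xi}u_\xi b_\xi,
\]
where $A$ is a constant to be chosen. As $R\to\infty$ we have $g-f\to0$ in $C^\infty$, uniformly in $a$
and $u$. For large $R$ the function $g$ has a face of radius $\ell'$. Indeed, for $|y|\le2\ell$ we have
$g=f-\Phi_a/R$, while on the compact set $\{2\ell\le|y|\le\frac34\}$ the Hessian of $f$ is negative
definite.

For $\xi\in\Xi$ we get from \eqref{variation} and \eqref{dual} that
\[
RF_g(\xi)=Au_\xi+O(1)+O_A(1/R),
\]
where the term $O(1)$ comes from $\chi\Phi_a$ and does not depend on $A$. We can therefore fix $A$ so
that, for all large $R$,
\begin{equation}\label{old}
\Big|\frac RA\,F_g(\xi)-u_\xi\Big|\le1\qquad(\xi\in\Xi).
\end{equation}
For $\mu\in\Lambda$, formula \eqref{transform} gives
\[
\pi(R-\mu_d)\,F_g(\lambda-\mu)
=\int_{|y|<1}\sin2\pi\big((\tau-\mu')\cdot y+(R-\mu_d)f(y)+h(y)\big)\,dy+O(1/R).
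\]
On $\{\ell<|y|<1\}$ the gradient of $f$ does not vanish. So this part of the integral tends to $0$,
uniformly in $a$ and $u$, as we see by cutting off small neighborhoods of the two boundary spheres and
integrating by parts. On $\{|y|\le\ell\}$ the number $(R-\mu_d)f(y)$ is an integer and $h=-\Phi_a$. So
this part is the negative of the integral in \eqref{profile} with $\beta=\mu'$. Hence, for large $R$,
\begin{equation}\label{new}
\Big|-\frac{\pi(R-\mu_d)}\epsilon\,F_g(\lambda-\mu)-a_{\mu'}\Big|\le1\qquad(\mu\in\Lambda).
\end{equation}
The map $\mu\mapsto\mu'$ is a bijection from $\Lambda$ to $E$. By \eqref{old}, \eqref{new} and (B) there
is a choice of $(a,u)$ for which $F_g$ vanishes on $\Xi\cup(\lambda-\Lambda)$. For this choice the
admissible set $\Lambda\cup\{\lambda\}$ is orthogonal for $K_g$.

Repeating this step we obtain functions $f_1,f_2,\ldots$ with faces of radii $\ell_n\to0$. Let
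$\kappa_n>0$ be the least eigenvalue of $-D^2f_n$ on $\{2\ell_n\le|y|\le\frac34\}$. At the $n$-th step
take $R$ so large that
\[
\|f_{n+1}-f_n\|_{C^n}\le2^{-n},\qquad\|D^2f_{n+1}-D^2f_n\|\le2^{-n-1}\min_{j\le n}\kappa_j.
\]
Then the $f_n$ converge, with all their derivatives, to a function $f$. It satisfies $D^2f(0)=0$, and
$D^2f\le-\frac12\kappa_jI$ on $\{2\ell_j\le|y|\le\frac34\}$ for every $j$. Thus $K_f$ is strictly convex
and has $C^\infty$ boundary, and its Gaussian curvature vanishes only at $(0,\pm1)$. The union of the
sets $\Lambda$ is infinite, has no three points on a line, and is orthogonal for $K_f$ by passage to the
limit in \eqref{transform}. This proves Theorem \ref{th:flat}.

\end{document}
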